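\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Acquaintance Time by Climbing a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of a connected graph $G$ holds an agent, and a round consists of
exchanging agents across some disjoint edges. The acquaintance time $\AC(G)$ is
the least number of rounds in which every two agents can be made adjacent at
least once. Benjamini, Shinkar, and Tsur proved that
$\AC(G)=O(n^2\log\log(n)/\log(n))$ for all connected $n$-vertex graphs.

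We give a short proof of their theorem, in the stronger form
$\AC(G)=O(n^2/\max(\Delta,\log(n)))$, where $\Delta$ is the maximal degree.
The agents move one at a time towards the root of a spanning tree, and one formula
schedules all of these moves in parallel. The proof does not use the routing
lemma on which the earlier proofs depend. We then derive the tight bound
$O(n^{1.5})$ of Angel and Shinkar, and give a short proof that every order of
magnitude up to $n^{1.5}$ is attained.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the following process, introduced by Benjamini, Shinkar, and
Tsur~\cite{BST}. There is one agent on each vertex of a connected graph $G$, and
two agents \emph{meet}, or become \emph{acquainted}, whenever they occupy adjacent
vertices. In one round we may pick any matching of $G$ and swap the two agents on
each of its edges. The \emph{acquaintance time} $\AC(G)$ is the least number of
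rounds that suffices for all pairs of agents to meet.

A single agent can tour an $n$-vertex graph in $O(n)$ rounds, which gives
$\AC(G)=O(n^2)$. The main general theorem of~\cite{BST} (Theorem~4.5 there) says
that this is never the right order of magnitude:
\begin{equation}\label{eq:BST}
    \AC(G)=O\left(\frac{n^2}{\log(n)/\log\log(n)}\right)
    \qquad\text{for every connected $n$-vertex graph $G$.}
\end{equation}
To beat $n^2$ on a tree of small degree, many agents have to move at once without
getting in each other's way. Our aim is to show that this can be arranged once and
for all, after which one may think of a single moving agent.

\subsection{Our results}

In Theorem~\ref{thm:main} we prove~\eqref{eq:BST} in the form
$\AC(G)\leq 73n^2/\max(\Delta,\log_2(n))$, where $\Delta$ is the maximal degree of
$G$. Call a walk of one agent towards the root of a spanning tree a \emph{climb}.
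The proof consists of two observations. First, any $m$ successive climbs, however
long, fit into $3m+n$ rounds. Second, for some $k\geq\max(\Delta,\log_2(n))$, any
$k$ agents can be acquainted by $4k$ climbs. The whole argument is in
Sections~\ref{sec:definitions} and~\ref{sec:upper}, and it uses no outside results.

Section~\ref{sec:range} is a supplement. There we deduce the tight bound
$\AC(G)=O(n^{1.5})$, and reprove the theorem of~\cite{BST} on the range of $\AC$
by adding edges one at a time to a single tree. All of these bounds are known up
to their constants, and the contribution is in the proofs. We do not treat the
computational results of~\cite{BST}.

\subsection{Earlier Developments}\label{sec:earlier}

The proof of~\eqref{eq:BST} in~\cite{BST} uses one strategy for graphs with a long
path, and another one, of length $O(n^2/\Delta)$, for graphs with a vertex of high
degree. Kinnersley, Mitsche, and Pra{\l}at~\cite{KMP} obtained $O(n^2/\log(n))$ by
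routing teams of agents to a largest caterpillar, then routing smaller teams to its
spine, and running a strategy for the path there. Angel and Shinkar~\cite{AS} showed
that $\AC(G)\leq 20\Delta n$. This alone does not imply~\eqref{eq:BST}, but together
with the $O(n^2/\Delta)$ bound of~\cite{BST} it gives $O(n^{1.5})$.

All three proofs rely on a routing lemma~\cite[Claim~2.1]{BST}, which moves a set of
agents in a tree to an arbitrary set of targets. It is proved by an induction that
compares the subtrees spanned by the two sets, reverses time if necessary, and
threads one more agent through an existing parallel schedule. Our proof needs
neither this lemma nor a separate strategy for the path, and it treats long paths
and high degrees by the same argument.

We keep two ideas from these papers: going over all pairs of teams, from~\cite{BST},
and finding a caterpillar of logarithmic size by descending into the largest subtree,
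from~\cite{KMP}. Pipelining is an old idea too. It is the usual way to run the
insertion sort network in linear depth~\cite[Section~5.3.4]{Knuth}, and the agents in
the routing lemma also follow each other with a delay. The difference here is that we
pipeline an arbitrary sequence of climbs, preserving all meetings, so we can do it
just once, for the entire strategy.

\section{Definitions and Notation}\label{sec:definitions}

All graphs are simple and connected, and have $n\geq 2$ vertices. A strategy for a
spanning tree of $G$ is also a strategy for $G$, so we mostly work in a tree with a
root $r$. The \emph{depth} of a vertex is its distance from $r$. The \emph{level} of
an edge, or of a swap across it, is the depth of its deeper endpoint.

In a \emph{climb} one agent walks from its vertex to some ancestor of that vertex,
swapping with each agent on the way. In particular, any single swap is a climb.
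A sequence of climbs is performed one swap at a time, and meetings are recorded at
the start and after every swap.

\begin{claim}\label{claim:schedule}
    In a rooted tree with $n$ vertices, any sequence of $m$ climbs can be carried
    out in $3m+n$ rounds, so that the same pairs of agents swap and the same pairs
    of agents meet.
\end{claim}

\begin{proof}
    If the $j$'th climb has a swap of level $d$, perform this swap in round
    \[
        n+3j-d .
    \]
    Two swaps whose levels differ by at most $2$ then fall in different rounds, in
    their original order: within a climb $d$ decreases, and passing to a later climb
    increases $3j$ by at least $3$.

    The swaps that touch an endpoint of a given edge of level $d$ have levels $d-1$,
    $d$, or $d+1$. So they still occur one at a time, in the original order.
    In particular, every round is a matching. By induction every swap finds the same
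    agent as before at each of its endpoints, since the preceding swap at that
    endpoint (if any) is the same. Hence every edge is occupied by the same sequence
    of pairs of agents as before.
\end{proof}

\section{The General Upper Bound}\label{sec:upper}

In this section we prove the following theorem, which implies~\eqref{eq:BST}.

\begin{theorem}\label{thm:main}
    If $G$ has $n$ vertices and maximal degree $\Delta$, then
    $\AC(G)\leq \dfrac{73n^2}{\max(\Delta,\log_2(n))}$.
\end{theorem}

A \emph{spine} in a rooted tree is a path that starts at the root. Its
\emph{caterpillar} consists of the root and all children of the vertices of the
spine. Besides Claim~\ref{claim:schedule} we need just one more claim.

\begin{claim}\label{claim:team}
    Suppose that some caterpillar has $k$ vertices. Then any $k$ agents, wherever
    they are in the tree, can be pairwise acquainted by at most $4k$ climbs.
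\end{claim}

Let us first see that the two claims give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Take a vertex $r$ of degree $\Delta$, and a spanning tree rooted at $r$ that
    contains all edges at $r$. Form a spine by walking from $r$ to a leaf, always
    choosing a child with the largest subtree, and let $k$ be the size of its
    caterpillar. A step from a vertex with $d$ children divides the size of the
    current subtree by at most $d+1\leq 2^d$. Hence $n\leq 2^{k-1}$, and so
    $k>\max(\Delta,\log_2(n))$.

    Split the agents into $c=\ceil{n/\floor{k/2}}\leq 3n/k+1\leq 4n/k$ teams of size
    at most $k/2$. For every two teams in turn, apply Claim~\ref{claim:team} to a
    set of $k$ agents containing both. This acquaints all agents using at most
    $\binom{c}{2}\cdot 4k\leq 24n^2/k$ climbs. By Claim~\ref{claim:schedule} we get
    $\AC(G)\leq 72n^2/k+n\leq 73n^2/k$.
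\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:team}]
    List the caterpillar as $v_1,\dots,v_k$ in order of nondecreasing depth, and let
    $C_j=\{v_1,\dots,v_j\}$. The proper ancestors of $v_j$ are exactly the spine
    vertices of smaller depth. Therefore,
    \begin{itemize}
    \item[$(*)$]
        the path from $v_j$ to the root lies in $C_j$, and every other vertex of
        $C_j$ is adjacent to it.
    \end{itemize}
    Call the $k$ given agents \emph{red}.

    We first fill $C_1,\dots,C_k$ in turn with red agents. Suppose that $C_{j-1}$ is
    all red (where $C_0=\emptyset$), but the agent $q$ at $v_j$ is not. Pick a red
    agent $p$ outside $C_j$, and let $v$ be the first vertex of $C_j$ on its way to
    the root. By $(*)$ we can bring $q$ to $v$ within $C_j$, using at most one climb
    and one further swap. Now let $p$ climb to $v$. Only the last swap of this climb
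    touches $C_j$, and it replaces $q$ by $p$. Thus $C_j$ is all red, at the cost of
    at most three climbs.

    Once $C_k$ is all red, for $j=2,\dots,k$ let the agent at $v_j$ climb to the
    root. By $(*)$ it meets all the agents that were in $C_{j-1}$, and no agent
    enters or leaves $C_j$. So by induction, after this climb the agents in $C_j$
    are pairwise acquainted. In total we used at most $3k+k$ climbs.
\end{proof}

\section{The Range of $\AC(G)$}\label{sec:range}

The proof of~\eqref{eq:BST} is now complete. In this section we go on to determine
which values $\AC(G)$ can take, up to constant factors.

\subsection{The largest value}

The next proposition is due to Angel and Shinkar~\cite{AS}, who obtain the constant
$20$, and we include it in order to be self-contained. We follow their simulation of
a path inside a tree, with a shorter description of the order of the vertices.
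Such orders go back to Sekanina~\cite{Sek} and Karaganis~\cite{Kar}.

\begin{proposition}\label{prop:AS}
    If $G$ has $n$ vertices and maximal degree $\Delta$, then $\AC(G)\leq 80\Delta n$.
\end{proposition}

\begin{proof}
    Let $w_0,\dots,w_{2n-2}$ be a depth-first tour of a spanning tree from its root
    $r$. Each edge is crossed exactly once from odd depth to even depth, so
    $e_i=\{w_{2i-1},w_{2i}\}$ for $1\leq i<n$ lists all edges of the tree. Let $u_i$
    be the deeper endpoint of $e_i$, and put $u_0=r$ and $e_0=\{r\}$. Then
    $u_0,\dots,u_{n-1}$ lists all vertices.

    Pretend that $u_0,\dots,u_{n-1}$ is a path rooted at $u_0$. Climbing to $u_0$
    from $u_1,\dots,u_{n-1}$ in turn makes every two agents swap, and by
    Claim~\ref{claim:schedule} this takes at most $4n$ rounds. It remains to simulate
    each of these rounds by $20\Delta$ rounds in the tree.

    The set $B_i=e_{i-1}\cup e_i$ is connected and has at most four vertices. So at
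    most five swaps inside $B_i$ exchange the agents at $u_{i-1}$ and $u_i$: the
    first walks to $u_i$, and then the second walks to $u_{i-1}$. The two meet, and
    all other agents end where they began. In one round of the path the exchanged
    pairs of indices $\{i-1,i\}$ are disjoint. As each vertex lies in at most $\Delta$
    of the sets $e_j$ (the root in at most $\Delta+1$), each $B_i$ of this round
    intersects fewer than $4\Delta$ of the others. Split these sets greedily into
    $4\Delta$ classes of pairwise disjoint sets, and spend five rounds on each class.
\end{proof}

Applying Theorem~\ref{thm:main} if $\Delta\geq\sqrt n$, and
Proposition~\ref{prop:AS} otherwise, we obtain the bound of~\cite{AS} without the
routing lemma.

\begin{corollary}\label{cor:tight}
    Every graph $G$ with $n$ vertices has $\AC(G)\leq 80n^{1.5}$.
\end{corollary}

\subsection{The intermediate values}

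The following is Theorem~4.1 of~\cite{BST}. (For $n\leq 2$ the acquaintance time is
$0$.) It is proved there by matching upper and lower bounds for two families of
graphs. We need only the lower bound, by their counting argument, and only for one
graph of each size.

\begin{theorem}\label{thm:range}
    There is a constant $\eps>0$ such that for all integers $n\geq 3$ and
    $1\leq k\leq n^{1.5}$ some $n$-vertex graph $G$ satisfies
    $\eps k\leq\AC(G)\leq 4k$.
\end{theorem}

The reason is that $\AC$ cannot drop abruptly as we add edges.

\begin{claim}\label{claim:one edge}
    Let $G'$ be obtained from $G$ by joining two vertices $u,v$ that have a common
    neighbor $w$. Then $\AC(G)\leq 4\AC(G')+2$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
    Let $\ell=\ceil{\sqrt n}$, and let $S$ be an $n$-vertex tree made of a center
    and at most $\ell$ paths attached to it, called legs, with at most $\ell$
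    vertices each. Count the pairs of agents that have met or have been in one leg
    at the same time. Initially there are at most $n\ell$ of them. A round adds at
    most $2\ell$, since at most one agent enters a leg, and the center has at most
    $\ell$ neighbors. Hence $\AC(S)\geq(\binom n2-n\ell)/(2\ell)$. Also
    $\AC(S)\geq 1$, and so $\AC(S)\geq\eps n^{1.5}$ for an absolute constant $\eps>0$.

    If $\AC(S)<k$, take $G=S$. Otherwise, starting from $S$, repeatedly join two
    vertices at distance $2$. The process ends with the complete graph, whose
    acquaintance time is $0$. So some step passes from $G$ to $G'$ with
    $\AC(G)\geq k>\AC(G')$, and Claim~\ref{claim:one edge} gives $k\leq\AC(G)\leq 4k$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:one edge}]
    In $G$, swapping twice across $uw$ acquaints the agents at $u$ and $v$ and
    restores all positions. Swapping across $uw$, $wv$, $uw$ acquaints and exchanges
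    them, and restores all other positions. To simulate a strategy for $G'$, begin
    with the double swap. Then replace each matching $M$ by $M\setminus\{uv\}$,
    followed by the triple swap if $uv\in M$ and by the double swap otherwise.
    We pass through every configuration of the original strategy, and in each of
    them the agents at $u$ and $v$ have met.
\end{proof}

\section{Remarks and Open Problems}\label{sec:open}

Counting climbs cannot give a general bound better than $O(n^2/\log(n))$. In the
complete binary tree a climb has $O(\log(n))$ swaps, each of which creates $O(1)$ new
meetings, and so $\Omega(n^2/\log(n))$ climbs are necessary. This is why
Corollary~\ref{cor:tight} uses a second strategy.

\begin{problem}
    Find a single natural strategy that achieves $O(n^{1.5})$ rounds on every tree,
    without distinguishing between large and small maximal degree.
\end{problem}

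\end{document}
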